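# Wireless MapReduce Networks: The Exponent of the Delivery-Time Computation-Load Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributed computing systems replicate their input files so that less data has to be exchanged later. We study this exchange when $K$ full-duplex nodes share a wireless interference channel and each file is stored at $r$ nodes on average. Our object is the *interference penalty*, the relative amount by which the minimum normalized delivery time (NDT) exceeds that of an interference-free network. In large networks the best known schemes have penalty $1/r$, whereas the known lower bounds are exponentially small in $r$. We show that the true decay is exponential and determine its exponent. Our scheme lets each copy of a file serve either for interference neutralization at a transmitter or for cancellation at a receiver. It runs all these role assignments together and aligns their residual interference in one subspace, which gives a penalty of at most $1/(2^r-1)$ for every $K$. Together with a converse for arbitrary placements and codes, a refinement determines the penalty up to a factor polynomial in $r$ for all integers $r<K/2$. Consequently, the load needed to come within a factor $1+\epsilon$ of interference-free delivery is $(1+o(1))\log_2(1/\epsilon)$, where earlier schemes need about $1/\epsilon$.

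## I. Introduction

Computing tasks are increasingly spread over wireless devices. In the MapReduce framework, each node computes intermediate values from the files it stores. The nodes then exchange these values in a *shuffle* phase, which often dominates the latency. Storing each file at $r$ nodes shortens the shuffle at the price of $r$ times more computation.

We consider $K$ single-antenna full-duplex nodes that shuffle over a shared wireless channel. Without interference, their NDT would be
$$\Delta_0(r)=\frac1K\Big(1-\frac rK\Big).$$
We write the true minimum as $\Delta^\star(r)=(1+\epsilon^\star)\Delta_0(r)$ and ask how fast replication removes the penalty $\epsilon^\star$.

For a wired broadcast link, Li, Maddah-Ali, Yu and Avestimehr [2] found the optimal tradeoff using the coded multicasting of [3]. Li, Chen and Wang [4] introduced the wireless model. Their one-shot scheme achieves the NDT $(1-r/K)/\min\{K,2r\}$, so there is no penalty for integers $r\ge K/2$. Interference alignment (IA) was brought to the problem in [5]. Bi, Wigger and Wu [6] then gave an IA scheme whose penalty tends to $1/r$ as $K\to\infty$, and a converse that is exponentially small in $r$. Recently, Bi and Wigger [7] combined IA with zero-forcing (ZF) and showed that cooperative transmission is necessary for certain parameters. To our knowledge, $1/r$ has remained the best penalty for fixed $r$ and large $K$, and the order of decay of $\epsilon^\star$ has been open.

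A related line of research treats separate transmitters and receivers with caches or shared messages [8]–[11]. Our starting point is the study of cache-aided *transceivers* by Kakar, Alameer, Chaaban, Sezgin and Paulraj [1]. In their broadcast-relay network, a full-duplex relay uses the same cached symbols both to cancel interference that it hears and to zero-force interference at other nodes. For small networks, they design the ZF beams jointly with a subspace alignment of the remaining interference. Their converse reconstructs the channel inputs from a few outputs and caches and then decodes files in succession. MapReduce is not considered in [1], but each MapReduce node is such a transceiver.

In this paper, we carry these ideas to MapReduce networks of any size. Our contributions are the following.

- In Section IV, we prove a lower bound on the NDT for arbitrary placements and codes. It adds a successive decoding term to the argument of [6].
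- In Section V, we let each of the $r$ holders of a file act as a sender or as a canceller. All $2^r-1$ role assignments with at least one sender fit into a common interference subspace. This lowers the penalty from $1/r$ to $1/(2^r-1)$.
- For all integers $r<K/2$, we determine $\log\epsilon^\star$ up to an additive $O(\log (r+1))$. This settles the exponent of the penalty and the leading term of the required computation load.
- For large networks and every real $r\ge1$, we determine the NDT within a factor of $1.16$.

We do not determine the exact NDT in general. The remaining gap is discussed in Section VI.

**Notation:** We write $[K]=\{1,\dots,K\}$ and $[a:b]=\{a,\dots,b\}$. Logarithms are to base 2, and $h_2$ is the binary entropy function. We set $\binom ab=0$ for $b>a$.

## II. System Model and Latency Metric

We use the model of [4], [6].

- There are $K\ge2$ nodes and $N$ files. Each file yields $K$ intermediate values (IVAs), one for each node. The IVAs are independent and uniform, with $B$ bits each.
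- In channel use $t$, node $j$ receives
$$Y_j[t]=\sum_{m=1}^K H_{jm}[t]X_m[t]+Z_j[t],\tag{1}$$
where the noises are i.i.d. $\mathcal{CN}(0,1)$. Each node has average power at most $P$.
- The gains $H_{jm}[t]$ are i.i.d., with a bounded density on $\mathbb C$ and finite second moment, and are known to all nodes. The term $m=j$ in (1) is immaterial, since node $j$ can remove or insert it.

The system operates in two phases.

*a) Map phase:* Each file is stored at a nonempty set of nodes, and each of these nodes computes all its IVAs.

**Definition 1** (Computation load). The computation load is the average number of nodes that store a file.

*b) Shuffle phase:* Let $V_k$ denote the IVAs computed at node $k$. Let $W_k$ denote the IVAs for node $k$ from the files that it does not store.

**Definition 2** (Encoding and decoding). Over $T$ channel uses, node $k$ sends a function of $V_k$ and the channel gains. It estimates $W_k$ from its received signal, $V_k$ and the channel gains.

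**Definition 3** (Normalized delivery time). Fix a placement and, for each $P$, a sequence of codes whose error probability vanishes as $B\to\infty$. Their NDT is
$$\Delta=\limsup_{P\to\infty}\ \limsup_{B\to\infty}\frac{T\log P}{KNB}.$$
The minimum NDT $\Delta^\star(r)$ is the infimum over all $N$, all placements of load at most $r$, and all codes. For $r<K$, the interference penalty is
$$\epsilon^\star(K,r)=\frac{\Delta^\star(r)}{\Delta_0(r)}-1 .$$

Splitting the files between two schemes achieves convex combinations of their load-NDT pairs. We call this memory sharing.

## III. Main Results

Theorems 1–3 give a lower bound, an upper bound and the resulting characterization of the penalty. Three corollaries follow.

**Theorem 1** (Lower bound on NDT). For $\ell\in[\lfloor K/2\rfloor]$ and $t\in[K]$, let
$$c_\ell(t)=\frac{\binom{\ell}{t}}{\ell\binom Kt}\Big(K-2\ell+\frac{(\ell-t)^+}{t}\Big),$$
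and interpolate $c_\ell$ linearly between integers. For every real $r\in[1,K]$,
$$K\Delta^\star(r)\ge 1-\frac rK+\max_{\ell}c_\ell(r).\tag{2}$$

The proof is in Section IV. The interference seen by $\ell$ nodes reveals the signals of $\ell$ other nodes. These signals serve the remaining $K-2\ell$ nodes, which gives the first term of $c_\ell$, as in [6]. They also support a complete shuffle among their own $\ell$ senders, which gives the second term.

**Theorem 2** (Achievable NDT). Let $r\in[K-1]$ and $q\in[r:\min\{2r,K-1\}]$. Let $L_q$ be the number of pairs $(\mathcal S,\mathcal C)$ of subsets of a $(K-1)$-set that satisfy
$$\mathcal S\ne\emptyset,\qquad |\mathcal S|+|\mathcal C|=q,\qquad |\mathcal S\cup\mathcal C|\le r.\tag{3}$$
Then
$$\epsilon^\star(K,r)\le \binom{K-1}{q}\Big/L_q.\tag{4}$$
In particular,
$$\epsilon^\star(K,r)\le\frac1{2^r-1}.\tag{5}$$

We prove (4) in Section V. For $q=r$, the disjoint pairs alone number $(2^r-1)\binom{K-1}{r}$, so (5) follows.

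**Remark 1** (Role assignments). The nodes in $\mathcal S$ send a stream and the nodes in $\mathcal C$ cancel it. Take $r=q=2$ and a file stored at nodes $a$ and $b$. Either $a$ sends and $b$ cancels, or $b$ sends and $a$ cancels, or both send. The two single-sender assignments give the known penalty $1/2$. The third needs no further interference dimensions and lowers the penalty to $1/3$.

**Theorem 3** (Order of the penalty). For integers $1\le r<K/2$, let
$$\gamma=\prod_{u=1}^r\frac{K-2u}{2(K-u)}<2^{-r}.$$
Then
$$\frac{\gamma}{r}\ \le\ \epsilon^\star(K,r)\ \le\ \frac{(r+1)\gamma}{1-\gamma}.\tag{6}$$

The proof is in the Appendix.

**Corollary 1** (Required load). For $0<\epsilon<1$, let $r(\epsilon)$ be the least positive integer $r$ such that $\epsilon^\star(K,r)\le\epsilon$ for all $K>r$. With $\bar r=\lceil\log(1+1/\epsilon)\rceil$,
$$\log(1/\epsilon)-\log\bar r\ \le\ r(\epsilon)\ \le\ \bar r.$$

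*Proof.* The upper bound follows from (5). As $K\to\infty$ we have $\gamma\to2^{-r}$. Hence (6) forces $r2^r\ge1/\epsilon$ at $r=r(\epsilon)\le\bar r$. ∎

**Corollary 2** (Fixed storage fraction). If $K\to\infty$ and $r$ runs through integers with $r/K\to\mu\in(0,\frac12)$, then
$$-\frac1K\log\epsilon^\star(K,r)\to h_2(\mu)-\tfrac12h_2(2\mu).$$

*Proof.* By (6), we may replace $\epsilon^\star$ by $\gamma$. Then $-\frac1K\log\gamma$ is a Riemann sum for $\int_0^\mu\log\frac{2-2u}{1-2u}\,du$, which has the stated value. ∎

**Corollary 3** (Gap for large networks). For every fixed real $r\ge1$, the ratio of the NDT achieved by (5) and memory sharing to the lower bound (2) is at most $\frac{128}{111}+o(1)$ as $K\to\infty$.

*Proof.* If $\ell/K\to x$, then $c_\ell(t)\to x^{t-1}(1-2x+x/t)$. Take $x=1/4$. The limiting ratio is $8/7$ at $r=1$, is $128/111$ at $r=2$, and is at most $8/7$ at larger integers. For fixed $\ell$, both bounds are linear between consecutive integers. ∎

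Table I lists the bounds for $K\to\infty$, using $x=(r-1)/(2r-1)$ in the lower bound.

| $r$ | 1 | 2 | 3 | 4 | large $r$ |
|---|---|---|---|---|---|
| Scheme of [6] | $1$ | $1/2$ | $1/3$ | $1/4$ | $1/r$ |
| Theorem 2 | $1$ | $1/3$ | $1/7$ | $1/15$ | $\sim2^{-r}$ |
| Theorem 1 | $1$ | $1/6$ | $4/75$ | $27/1372$ | $\Theta(2^{-r}/r)$ |

*Table I: The interference penalty of large networks.*

## IV. Lower Bound (Converse) on the Minimum NDT

The reconstruction step below follows [1], [11], and the two disjoint node sets follow [6]. The induction in Step 3 is a noisy version of the wired converse in [2].

Let $W_{k,\mathcal T}$ be the IVAs for node $k$ from the files stored exactly at the set $\mathcal T$, and let $b_{\mathcal T}$ be their size in bits. Then
$$\sum_{\mathcal T}b_{\mathcal T}=NB,\qquad\sum_{\mathcal T}|\mathcal T|\,b_{\mathcal T}\le rNB.$$
Let $W$ denote all IVAs. Signals without a time index span all $T$ channel uses, and all information quantities are conditioned on the channel gains. The signs $\gtrsim$ and $\lesssim$ hide terms $O(T)+o(B)$, where the constant in $O(T)$ does not depend on $P$.

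Fix disjoint sets $\mathcal A,\mathcal B\subset[K]$ of size $\ell$. Let $G$ consist of all IVAs except
$$\{W_{k,\mathcal T}:\ \mathcal T\subseteq\mathcal B,\ k\notin\mathcal A\cup\mathcal T\}.$$
Then $G$ contains $V_m$ for all $m\notin\mathcal B$, and $W_j$ for all $j\in\mathcal A$.

*Step 1: Interference at $\mathcal A$.* For $j\in\mathcal A$, the power constraint, the chain rule and Fano's inequality give
$$T\log P\gtrsim I(W;Y_j|V_j)\gtrsim H(W_j)+I(W;Y_j|V_j,W_j)\ge H(W_j)+I(W;Y_j|G).$$
The outputs are independent given $W$. Summing over $j$ therefore yields
$$\ell T\log P\gtrsim\sum_{j\in\mathcal A}H(W_j)+I(W;Y_{\mathcal A}|G).\tag{7}$$

*Step 2: Reconstruction.* For $m\in\mathcal B$, let $\tilde X_m=X_m+\tilde Z_m$ with fresh i.i.d. $\mathcal{CN}(0,1)$ noise, and write $\tilde X=(\tilde X_m)_{m\in\mathcal B}$. Given $G$, the outputs $Y_{\mathcal A}$ determine $X_{\mathcal B}+\mathbf H_{\mathcal{AB}}^{-1}Z_{\mathcal A}$ in each channel use. Hence
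$$I(W;\tilde X|Y_{\mathcal A},G)\le T\ell\,\mathbb E\log\big(1+\|\mathbf H_{\mathcal{AB}}^{-1}\|^2\big).$$
This expectation is finite. By Cramer's rule and the moment assumption, it suffices to bound $\mathbb E\log^+(1/|\det\mathbf H_{\mathcal{AB}}|)$. The absolute determinant is the product of the distances of each column from the span of the earlier ones. Each distance is at least the modulus of a unit projection of that column, and such projections have uniformly bounded densities. Thus
$$I(W;Y_{\mathcal A}|G)\gtrsim I(W;\tilde X|G).\tag{8}$$

Now let $G'\supseteq G$ be any collection of IVAs. The pair $(\tilde X,G')$ determines $Y_k$ up to the noise $Z_k-\sum_{m\in\mathcal B}H_{km}\tilde Z_m$, so $I(W;Y_k|\tilde X,G')=O(T)$. By Fano's inequality,
$$H(W_k|\tilde X,G')\lesssim0\qquad\text{whenever }G'\supseteq G\cup V_k.\tag{9}$$

*Step 3: Successive decoding.* For $\mathcal U\subseteq\mathcal B$, let $G_{\mathcal U}$ consist of all IVAs except
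$$\{W_{k,\mathcal T}:\mathcal T\subseteq\mathcal U,\ k\in\mathcal U\setminus\mathcal T\},$$
and put $f(\mathcal U)=I(W;\tilde X|G_{\mathcal U})$. Applying (9) to the nodes outside $\mathcal A\cup\mathcal B$ gives
$$I(W;\tilde X|G)\gtrsim(K-2\ell)\sum_{\mathcal T\subseteq\mathcal B}b_{\mathcal T}+f(\mathcal B).\tag{10}$$
We prove by induction on $u=|\mathcal U|$ that
$$f(\mathcal U)\gtrsim\sum_{\mathcal T\subseteq\mathcal U}\frac{u-|\mathcal T|}{|\mathcal T|}\,b_{\mathcal T}.\tag{11}$$
The case $u=1$ is trivial. Let $u\ge2$ and $k\in\mathcal U$. Since $G_{\mathcal U\setminus\{k\}}=G_{\mathcal U}\cup V_k\cup W_k$,
$$f(\mathcal U)=I(V_k;\tilde X|G_{\mathcal U})+I(W_k;\tilde X|G_{\mathcal U},V_k)+f(\mathcal U\setminus\{k\}).$$

The first term is at least $I(W;\tilde X_k|G_{\mathcal U})$, because $X_k$ depends on $W$ only through $V_k$. These quantities sum over $k\in\mathcal U$ to at least $f(\mathcal U)$, because the noises are independent and $G_{\mathcal U}$ determines the inputs outside $\mathcal U$. By (9), the second term is $\gtrsim\sum_{\mathcal T\subseteq\mathcal U\setminus\{k\}}b_{\mathcal T}$.

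Summing over $k$ and using the induction hypothesis, we obtain
$$(u-1)f(\mathcal U)\gtrsim\sum_{\mathcal T\subseteq\mathcal U}(u-|\mathcal T|)\Big(1+\frac{u-1-|\mathcal T|}{|\mathcal T|}\Big)b_{\mathcal T}.$$
Dividing by $u-1$ proves (11).

*Step 4: Averaging.* Combine (7), (8), (10) and (11), and average over all pairs $(\mathcal A,\mathcal B)$. A set of size $t$ lies in $\mathcal B$ with probability $p(t)=\binom\ell t/\binom Kt$. Dividing by $\ell NB$ and taking the limits in Definition 3 gives
$$K\Delta\ge\sum_{\mathcal T}\frac{b_{\mathcal T}}{NB}\Big(1-\frac{|\mathcal T|}K+c_\ell(|\mathcal T|)\Big).$$

In a random ordering of $[K]$, the difference $p(t)-p(t+1)$ is the probability that the first element is outside $[\ell]$ and the next $t$ are inside. It is therefore nonnegative and nonincreasing in $t$. Thus $c_\ell$ is a product of two nonnegative, nonincreasing, convex sequences, and it has these three properties itself. Jensen's inequality now proves Theorem 1.## V. Achievable NDT: Integration of Cancellation, Zero-Forcing and Subspace Alignment

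We first show that the nodes can emulate a class of matrix-valued channels. We then give the placement, encoding and decoding for one such channel.

The use of polynomials in the channel gains goes back to Cadambe and Jafar [12]. Formal operations on such polynomials appear in the aligned network diagonalization of [13]. Our precoders rest on the classical Euler identity of the exterior algebra, which has related uses in distributed storage [14].

### A. Emulation of Virtual Channels

Let $\mathbb F$ be the field of complex rational functions in $K^2$ indeterminates $h_{jm}$. Consider finitely many streams. Each stream $s$ has a symbol $w_s\in\mathbb F$, a destination, and a set of other nodes that know it. Each node $j$ is the destination of $L$ streams, whose symbols form the vector $\mathbf w_j$.

**Lemma 1.** Let $M_{jm}\in\mathbb F^{S\times S}$ be pairwise commuting, strictly lower triangular matrices. Let $x_m\in\mathbb F^S$ be $\mathbb F$-linear in the symbols known to node $m$, and put
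$$y_j=\sum_m(h_{jm}+M_{jm})x_m .$$
Suppose that for every $j$, once the symbols known to $j$ are set to zero, the following hold:

1. $y_j=A_j\mathbf w_j+C_j\mathbf u_j$ for fixed matrices $A_j,C_j$ over $\mathbb F$, where $\mathbf u_j\in\mathbb F^I$ is linear in the symbols.
2. $\mathbf w_j$ is a linear function of $y_j$.

Then, for every $\eta<1/(L+I)$ and all large $P$, all streams can simultaneously carry the rate $\eta\log P$ over channel (1).

*Proof.* For $f\in\mathbb F^S$, define the Taylor operator
$$\Phi f=\sum_{\mathbf a}\frac{M^{\mathbf a}}{\mathbf a!}\,\partial^{\mathbf a}f .$$
Here $\mathbf a=(a_{jm})$ is a multi-index, $M^{\mathbf a}=\prod M_{jm}^{a_{jm}}$, and $\partial^{\mathbf a}=\prod(\partial/\partial h_{jm})^{a_{jm}}$ acts on $f$ only. By strict triangularity, the sum is finite and $\Phi$ is a $\mathbb C$-linear bijection. The Leibniz rule and commutativity give
$$\Phi(h_{jm}f)=(h_{jm}+M_{jm})\Phi f .$$
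With $f_m=\Phi^{-1}x_m$, it follows that
$$\sum_mh_{jm}f_m=\Phi^{-1}y_j.\tag{12}$$

Let $\mathcal P_d$ be the space of polynomials of degree at most $d$, of dimension $\nu_d=\binom{d+K^2}{K^2}$. Choose each $w_s\in\mathcal P_d$, with its $\nu_d$ coefficients as data. Node $m$ can compute $f_m$.

All operations are $\mathbb C$-linear, so node $j$ can subtract the streams that it knows, and we set these to zero. There are a polynomial $Q$ and an integer $c$, independent of $d$, such that all entries of all $\mathbf u_j$ lie in $Q^{-1}\mathcal P_{d+c}$. By condition 1, the vector $\Phi^{-1}y_j$ then lies in a fixed complex vector space $\mathcal G_j$ of dimension at most
$$T_0=L\nu_d+I\nu_{d+c}.$$

Choose row vectors $\lambda_1,\dots,\lambda_{T_0}\in\mathbb C^{1\times S}$. In slot $t\in[T_0]$, node $m$ sends $\rho_t\lambda_tf_m(\mathbf H[t])$. The common scalar $\rho_t>0$ depends on $\mathbf H[t]$. We choose it so that, at every node, the weights multiplying the data have absolute sum at most one. Data of power $P$ then meet the power constraint. By (12), node $j$ receives
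$$\rho_t\lambda_t(\Phi^{-1}y_j)(\mathbf H[t])+Z_j[t].$$

For nonzero $g\in\mathcal G_j$, the rational function $(\lambda,\mathbf H)\mapsto\lambda g(\mathbf H)$ is defined and nonzero almost everywhere. Each further sample thus lowers the dimension of the kernel of the sampling map, until this kernel is zero. By Fubini's theorem, we can fix the $\lambda_t$ so that, almost surely, the $T_0$ samples determine every element of $\mathcal G_j$, for all $j$.

Node $j$ applies a left inverse of the sampling map, then $\Phi$, and then the map of condition 2. It obtains each desired coefficient free of interference, in Gaussian noise whose variance $\sigma^2$ is almost surely finite and independent of $P$. Coding over independent blocks achieves any rate below $\mathbb E\log(1+P/\max\{1,\sigma^2\})$ per coefficient. By Fatou's lemma, this is at least $(1-o(1))\log P$. Finally, $\nu_d/T_0\to1/(L+I)$ as $d\to\infty$. ∎

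The virtual dimension $S$ does not affect the rate. Only the $L$ desired and $I$ interfering dimensions do.

### B. File Placement

We divide the files equally among all $r$-subsets of $[K]$. A stream is a triple $s=(k,\mathcal S,\mathcal C)$, where $\mathcal S,\mathcal C\subseteq[K]\setminus\{k\}$ satisfy (3). Its destination is $k$, so each node receives $L_q$ streams.

The stream carries equal amounts of all $W_{k,\mathcal T}$ with $|\mathcal T|=r$ and $\mathcal S\cup\mathcal C\subseteq\mathcal T\subseteq[K]\setminus\{k\}$. It is therefore known to all nodes in $\mathcal S\cup\mathcal C$. By symmetry, streams of equal rate serve all required $W_{k,\mathcal T}$ at equal rates.

### C. Encoding at the Nodes

Let $\Lambda$ be the exterior algebra over $\mathbb F$ on the $3K$ anticommuting generators
$$e_1,\dots,e_K,\qquad\theta_1,\dots,\theta_K,\qquad\phi_1,\dots,\phi_K .$$
Our virtual signal space is its degree-$q$ part $\Lambda_q$. The *weight* of a monomial is its number of factors of type $\theta$ or $\phi$. We order the monomial basis by increasing weight.

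For a generator $z$, let $\delta_z$ be the antiderivation that sends $z$ to $1$ and all other generators to $0$. We abbreviate $\iota_j=\delta_{e_j}$. We also write $\theta_m$ and $\phi_l$ for left multiplication by these generators.

*The virtual channel.* The operators $\iota_j,\theta_m,\phi_l$ anticommute pairwise. Hence the products $\theta_m\iota_j$ and $\phi_l\iota_j$ commute with one another. They preserve $\Lambda_q$ and raise the weight by one. Over the commutative algebra that they generate, define the $K\times K$ matrices
$$R_{jm}=h_{jm}+\theta_m\iota_j,\qquad J_{jl}=\mathbf 1_{j=l}+\phi_l\iota_j .$$
The matrix $J$ is invertible by a finite geometric series. We define $M_{jm}$ by
$$(J^{-1}R)_{jm}=h_{jm}+M_{jm}.\tag{13}$$
The operators $M_{jm}$ commute and strictly raise the weight, as Lemma 1 requires.

*The precoders.* Put
$$\alpha_m=\theta_m+\sum_jh_{jm}e_j,\qquad\beta_l=\phi_l+e_l .$$
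The element $\alpha_m$ represents node $m$ as a sender, and $\beta_l$ represents node $l$ as a destination or canceller. A set used as a subscript denotes the product in increasing order. Define
$$\Psi=\sum_{s=(k,\mathcal S,\mathcal C)}w_s\,\beta_k\,\beta_{\mathcal C}\,\alpha_{\mathcal S}\in\Lambda_{q+1}.$$
Let $\Psi^{(i)}$ be its weight-$i$ part, and let $\Omega=\Psi^{(0)}$. Let $\Gamma$ multiply each monomial of weight $i$ by $i!$. We set
$$x_m=\Gamma\delta_{\theta_m}\Psi,\qquad v_l=\Gamma\delta_{\phi_l}\Psi.\tag{14}$$
Only streams with $m\in\mathcal S$ contribute to $x_m$, so node $m$ can form it. The auxiliary vector $v_l$ involves only streams that node $l$ wants or knows.

**Lemma 2** (Neutralization and alignment). With the channel (13) and the inputs (14),
$$y_j=(1-D)^{-1}\iota_j\Omega-v_j,\qquad\text{where }D=\sum_l\phi_l\iota_l.\tag{15}$$

*Proof.* The antiderivation $\iota_j-\delta_{\phi_j}-\sum_mh_{jm}\delta_{\theta_m}$ annihilates every $\alpha_m$ and every $\beta_l$, and hence also $\Psi$. Since $\iota_j$ preserves weights, applying $\Gamma$ gives
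$$\sum_mh_{jm}x_m+v_j=\sum_{i\ge0}i!\,\iota_j\Psi^{(i)}.\tag{16}$$

By Euler's identity, the operator $\sum_m\theta_m\delta_{\theta_m}+\sum_l\phi_l\delta_{\phi_l}$ multiplies $\Psi^{(i)}$ by $i$. The derivatives of $\Psi^{(i)}$ in (14) have weight $i-1$. Therefore
$$\sum_m\theta_m\iota_jx_m+\sum_l\phi_l\iota_jv_l=-\iota_j\Big(\sum_m\theta_mx_m+\sum_l\phi_lv_l\Big)=-\sum_{i\ge1}i\,(i-1)!\,\iota_j\Psi^{(i)}.\tag{17}$$
When we add (16) and (17), all terms of positive weight cancel, and
$$(Rx+Jv)_j=\iota_j\Omega.\tag{18}$$

Moreover, $\iota_j\iota_l=-\iota_l\iota_j$ gives
$$\sum_lJ_{jl}\,\iota_l\Omega=\iota_j\Omega+\sum_l\phi_l\iota_j\iota_l\Omega=(1-D)\iota_j\Omega .$$
The operator $1-D$ is invertible and commutes with the entries of $J$. Thus $J^{-1}$ acts on the vector $(\iota_j\Omega)_j$ as $(1-D)^{-1}$. Multiplying (18) by $J^{-1}$ proves (15). ∎

### D. Decoding at the Nodes

Fix a node $j$ and set the symbols that it knows to zero. Then
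$$v_j=\Gamma\sum_{s=(j,\mathcal S,\mathcal C)}w_s\,\beta_{\mathcal C}\,\alpha_{\mathcal S},$$
which depends only on $\mathbf w_j$.

All interference in (15) enters through $\iota_j\Omega$. This element is a combination of degree-$q$ monomials in the $K-1$ generators $e_l$ with $l\ne j$. Condition 1 of Lemma 1 therefore holds with
$$I=\binom{K-1}{q}.$$

The weight-$q$ part of $v_j$ is $q!\sum w_s\,\phi_{\mathcal C}\theta_{\mathcal S}$. Different desired streams occupy different monomials, and each of these monomials contains a factor $\theta_m$ because $\mathcal S\ne\emptyset$. The term $(1-D)^{-1}\iota_j\Omega$ contains no such factor. Hence the coefficient of $\phi_{\mathcal C}\theta_{\mathcal S}$ in $y_j$ is exactly $-q!\,w_s$, and condition 2 holds.

Each node needs $(1-r/K)NB$ bits. By Lemma 1, it receives them with a pre-log arbitrarily close to $L_q/(L_q+I)$. Thus
$$\Delta^\star(r)\le\Delta_0(r)\,(1+I/L_q),$$
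which proves Theorem 2.

**Remark 2** (Separate transmitters and receivers). The proof does not need the senders and receivers to be the same nodes. Take $K_T$ transmitters and $K_R$ receivers, and use all streams known to $a\ge1$ transmitters and $b$ unintended receivers. The same construction applies with $L=\binom{K_T}{a}\binom{K_R-1}{b}$ and $I=\binom{K_R-1}{a+b}$. For $a=1$, it recovers the degrees of freedom achieved in [8].

## VI. Directions for Future Work

### A. The Exact Tradeoff

For $K\to\infty$, our bounds on the penalty differ by a factor of order $r$. Uniformly in $K$, they differ by at most $2r(r+1)$. The interference at all nodes is a function of the $\binom K{q+1}$ coordinates of $\Omega$, yet the scheme reserves $q+1$ times as many dimensions in total. We do not know whether this redundancy can be removed. A first case is $r=2$, where the penalty of large networks lies between $1/6$ and $1/3$.

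### B. Finite Signal Dimensions

The transmitters need only the current channel matrix, but they need it exactly, and Lemma 1 uses very long symbol extensions. It remains to find how much of the gain survives with short extensions or imperfect channel knowledge.

## VII. Conclusion

We have determined the exponent at which replication removes interference from a wireless MapReduce shuffle. The scheme uses each stored copy in the two roles available to a transceiver and aligns all role assignments in one subspace. The converse shows that no placement or code has a better exponent. In large networks the penalty is $2^{-r+O(\log r)}$, so a computation load logarithmic in $1/\epsilon$ is necessary and sufficient for delivery within a factor $1+\epsilon$ of the interference-free time.

## Appendix: Gap Between the Bounds

We prove Theorem 3.

### A. Lower Bound

Take $\ell=\lfloor K/2\rfloor\ge r$ in Theorem 1. This gives
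$$\epsilon^\star\ge\frac{K}{K-r}\,c_\ell(r)=\frac{\prod_{u=1}^{r-1}(\ell-u)}{\prod_{u=1}^r(K-u)}\Big(K-2\ell+\frac{\ell-r}{r}\Big).$$
For even $K$, the bracket is $(\ell-r)/r$, and the right side equals $\gamma/r$. For odd $K$, the bracket is $\ell/r$, and the right side equals
$$\frac1r\prod_{u=1}^r\frac{K-2u+1}{2(K-u)}\ge\frac\gamma r .$$

### B. Upper Bound

Put $n=K-1\ge2r$ and let $i\in[0:r]$. There are $\binom nr\binom ri2^{r-i}$ pairs $(\mathcal S,\mathcal C)$ with $|\mathcal S\cup\mathcal C|=r$ and $|\mathcal S\cap\mathcal C|=i$. They all satisfy (3) with $q=r+i$, except for the $\binom nr$ pairs with $\mathcal S=\emptyset$, which occur for $i=0$. With
$$a_{r,i}=\frac{(r+i)!}{2^i\,i!\,(r-i)!},\qquad \Sigma_r=\sum_{i=0}^ra_{r,i}\,(n-r-i)!,$$
we obtain
$$\sum_{i=0}^r\frac{L_{r+i}}{\binom n{r+i}}\ge\frac{2^r\,\Sigma_r}{(n-r)!}-1.\tag{19}$$

To evaluate $\Sigma_r$, let $p_r(x)=\sum_ia_{r,i}x^{r-i}$ be the reverse Bessel polynomial, so that
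$$\Sigma_r=\int_0^\infty x^{n-2r}p_r(x)e^{-x}\,dx .$$
The coefficients satisfy $a_{r,i}-(r-i+1)a_{r,i-1}=a_{r-1,i}$, where coefficients outside their range are zero. This means that $(p_re^{-x})'=-x\,p_{r-1}e^{-x}$. Integration by parts gives $\Sigma_r=\Sigma_{r-1}/(K-2r)$. Since $\Sigma_0=n!$,
$$\frac{2^r\,\Sigma_r}{(n-r)!}=\prod_{u=1}^r\frac{2(K-u)}{K-2u}=\frac1\gamma .$$
One of the $r+1$ terms on the left of (19) is therefore at least $(1/\gamma-1)/(r+1)$. Using the corresponding $q$ in (4) proves the upper bound in (6). ∎
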